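# Entanglement teleportation via many copies of a Bell mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the teleportation of entanglement through two links, each holding several copies of a mixture of Bell states, with arbitrary collective protocols allowed. For the mixture of three Bell states with weights $F,\frac{1-F}2,\frac{1-F}2$ we find the exact threshold for every number of copies: $n$ copies per link can teleport entanglement if and only if $(F/(1-F))^n>2$. For an arbitrary Bell mixture we determine the least number of copies within a factor of four. The protocols can be made to teleport all pure two-qubit entanglement, with the Schmidt basis unknown. We also treat Werner channels in large dimension and with many receivers.

## 1. Introduction

Teleportation [1] through a mixed state is noisy, and an entangled input may arrive separable. Lee and Kim [2] showed that this can happen when the two halves of the input are sent through two entangled Werner states. Ghosh, Kar, Roy, Sarkar and Sen [3] considered two equal Bell mixtures with weights $w_i$. They showed that some entanglement survives if $\sum_iw_i^2>1/2$, which is violation of the 2-E inequality. They also showed that an unequal mixture of two Bell states teleports all pure entanglement in a known Schmidt basis.

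The case of one pair per link has since been settled in the theory of entanglement-annihilating channels [4]. Filippov, Rybár and Ziman [5] proved that the condition of [3] is also necessary. General qubit noise was treated in [6]. Depolarizing noise in dimension $d$ was studied in [7] and solved by Lami and Huber [8].

Much less is known when a link holds several pairs. Distillation [9] shows that some finite number of entangled Bell mixtures is enough, and noisy GHZ states give sufficient conditions [10]. To show that a given number is not enough, one must exclude every encoding and every kind of output entanglement, including bound entanglement. Filippov, Melnikov and Ziman [11] obtained such bounds for a few depolarized qubits, with a gap to the known entangled examples. For the related problem of positivity of the $n$-th tensor power of a map, [12] and [13] give non-matching bounds for general $n$. To our knowledge, no exact threshold valid for all numbers of copies was known for any family of Bell mixtures of rank above two.

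In this paper we find such a threshold, and we determine the number of copies within a constant factor for every Bell mixture. Order the weights as $w_1\ge w_2\ge w_3\ge w_4$, with $1/2<w_1<1$, and put
$$y=\frac{w_1}{1-w_1},\qquad \kappa=\max\Big\{0,\ \frac{w_2-w_3-w_4}{1-w_1}\Big\}.$$
Let $m$ be the least positive integer with
$$y^m>1+\sqrt{1-\kappa^m}.\tag{1.1}$$
Let $n^*$ be the least number of copies per link with which some entanglement can be teleported. We prove that
$$m\le n^*\le 4m.\tag{1.2}$$
If $w_4=0$, then $n^*\le2m$. If in addition $w_2=w_3$, then $n^*=m$.

## 2. Bennett protocol and mixture of three Bell states

Let $A_i$ and $B_i$ ($i=1,2$) share $n_i$ pairs. The senders $A_1,A_2$ also hold an input state. We say that the links *can teleport entanglement* if, for some input, local operations and classical communication leave $B_1$ and $B_2$ entangled with nonzero probability.

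Local unitaries permute the Bell states arbitrarily. So each pair may be taken as
$$\rho=w_1P[\Phi^+]+w_2P[\Psi^+]+w_3P[\Psi^-]+w_4P[\Phi^-],$$
where $P[\cdot]$ denotes a projector. The Bennett protocol for $\Phi^+$ turns this pair into the channel
$$\Lambda(\tau)=w_1\tau+w_2\sigma_x\tau\sigma_x+w_3\sigma_y\tau\sigma_y+w_4\sigma_z\tau\sigma_z ,$$
whose Choi state is $\rho$. Write $\Lambda_i$ for the tensor product of the channels of link $i$. Positive normalization factors will be ignored.

A completely positive map is *entanglement breaking* (EB) if its Choi state is separable, or equivalently if it has measure-and-prepare form [14]. A Bell mixture is separable exactly when no weight exceeds the sum of the other three [15]. A map on a bipartite system is *entanglement annihilating* (EA) if all its outputs are separable. The EA maps form a closed convex cone, which contains the tensor product of any EB map with any completely positive map.

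*The links can teleport entanglement if and only if $\Lambda_1\otimes\Lambda_2$ is not EA.* The "if" part follows by using the Bennett protocol. For the converse, note that each branch of any protocol is a sum of terms with Kraus operators $K_A\otimes K_1\otimes K_2$. Here $K_A$ acts on everything held by the senders, and $K_i$ acts at $B_i$. Tracing out the input from $K_A^\dagger K_A$, weighted by the input state, leaves an operator $G\ge0$ on the senders' halves of the pairs. The term therefore gives the receivers a multiple of
$$(K_1\otimes K_2)\,(\Lambda_1\otimes\Lambda_2)(G^T)\,(K_1\otimes K_2)^\dagger ,$$
which is separable if $\Lambda_1\otimes\Lambda_2$ is EA. The senders were allowed to act jointly, so our results also hold for entanglement swapping.

Our first protocol is the repetition code, familiar from [10, 16]. Each sender encodes $|0\rangle\mapsto|0\cdots0\rangle$, $|1\rangle\mapsto|1\cdots1\rangle$ and teleports the qubits one by one. The receiver projects onto the span of the two code words. Put
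$$p=w_1+w_4,\qquad q=w_1-w_4,\qquad r=w_2+w_3,\qquad s=w_2-w_3 .$$
Then
$$\Lambda(|0\rangle\langle0|)=p|0\rangle\langle0|+r|1\rangle\langle1|,\qquad \Lambda(|0\rangle\langle1|)=q|0\rangle\langle1|+s|1\rangle\langle0|,$$
and likewise with $0$ and $1$ exchanged. The encoded qubit of link $i$ undergoes a map of the same form. Its parameters $p_i,q_i,r_i,s_i$ are the products of $p,q,r,s$ over the pairs of the link. The input $\Phi^+$ becomes
$$\begin{bmatrix}p_1p_2+r_1r_2&0&0&q_1q_2+s_1s_2\\0&p_1r_2+r_1p_2&q_1s_2+s_1q_2&0\\0&q_1s_2+s_1q_2&p_1r_2+r_1p_2&0\\q_1q_2+s_1s_2&0&0&p_1p_2+r_1r_2\end{bmatrix}.$$
Its partial transpose has a negative eigenvalue, so that it is entangled, whenever
$$q_1q_2+s_1s_2>p_1r_2+r_1p_2.\tag{2.1}$$

Now let every pair be of the form
$$F\,P[\Phi^+]+\frac{1-F}{2}\big(P[\Psi^+]+P[\Psi^-]\big),\qquad \tfrac12<F<1,\tag{2.2}$$
where $F$ may differ from pair to pair. Let $Y_i$ be the product of $F/(1-F)$ over the pairs of link $i$.

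**Exact criterion.** *Links made of pairs (2.2) can teleport entanglement if and only if*
$$(Y_1-1)(Y_2-1)>1.\tag{2.3}$$

Here $(p_i,q_i,r_i,s_i)\propto(Y_i,Y_i,1,0)$, so (2.1) is exactly (2.3). This proves sufficiency, and necessity is proved in the next section. For $n$ equal pairs per link the threshold is $F=1/(1+2^{-1/n})$. It is $2/3$ for $n=1$, in agreement with [3, 5], and $2-\sqrt2$ for $n=2$.

## 3. Necessary condition for teleportation of entanglement

We shall write $\Lambda_1\otimes\Lambda_2$ as a mixture of product maps in which one factor is EB. Decompositions of this type were used in [7, 11]. The new ingredient is a formula that produces one for any number of copies. It is a two-variable relative of the usual integral formula for a fractional power, in the spirit of complex interpolation [17].

**Lemma.** *Let $\mathcal A(u)=\sum_au^a\mathcal A_a$ and $\mathcal B(u)=\sum_bu^b\mathcal B_b$ be finite sums with exponents in $[0,1]$ and completely positive coefficients. Suppose that $0\le k<1$ and that both maps are EB for all $k<u<1$. If $Y_1,Y_2>1$ and*
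$$(Y_1-1)(Y_2-1)\le1-k,$$
*then $\mathcal A(Y_1)\otimes\mathcal B(Y_2)$ is EA.*

*Proof.* Put $c=(Y_1-1)(Y_2-1)$. Since the EA cone is closed, we may assume $c<1$. We may also assume that all exponents lie in $(0,1)$. Indeed, for $0<\theta<1/2$ the families $u^\theta\mathcal A(u^{1-2\theta})$ and $u^\theta\mathcal B(u^{1-2\theta})$ satisfy the hypotheses and have such exponents, and we can let $\theta\to0$.

Define
$$v(u)=1+\frac{c}{u-1},$$
so that $v(Y_1)=Y_2$. For $0<a,b<1$ consider $h(u)=u^{a-1}v(u)^b$, with principal branches. It is analytic outside the cuts $(-\infty,0]$ and $[1-c,1]$.

For $u<0$ we have $1-c<v(u)<1$. For $1-c<u<1$ we have $v(u)<0$. Also, $v$ maps the upper half plane to the lower one. Hence
$$-\operatorname{Im}h(u+i0)=\begin{cases}\sin(\pi a)\,|u|^{a-1}v(u)^b,&u<0,\\ \sin(\pi b)\,u^{a-1}|v(u)|^b,&1-c<u<1.\end{cases}$$

Apply Cauchy's formula at $Y_1$ and deform the contour onto the cuts. We have $h=O(|u|^{a-1})$ at $0$ and at infinity, $h=O(|u-1|^{-b})$ at $1$, and $h$ is bounded near $1-c$. So the large circle and the small circles around the endpoints contribute nothing in the limit, and
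$$h(Y_1)=\frac1\pi\int_{\rm cuts}\frac{-\operatorname{Im}h(u+i0)}{Y_1-u}\,du .$$
Multiplying by $Y_1$ gives
$$Y_1^aY_2^b=\int_{-\infty}^0\sin(\pi a)|u|^a\,v(u)^b\,d\mu+\int_{1-c}^1u^a\,\sin(\pi b)|v(u)|^b\,d\mu,\qquad d\mu=\frac{Y_1\,du}{\pi|u|(Y_1-u)}.$$

The measure $\mu$ is positive on the cuts and does not depend on $a$ or $b$. Multiply by $\mathcal A_a\otimes\mathcal B_b$ and sum:
$$\begin{aligned}\mathcal A(Y_1)\otimes\mathcal B(Y_2)={}&\int_{-\infty}^0\Big[\sum_a\sin(\pi a)|u|^a\mathcal A_a\Big]\otimes\mathcal B(v(u))\,d\mu\\&+\int_{1-c}^1\mathcal A(u)\otimes\Big[\sum_b\sin(\pi b)|v(u)|^b\mathcal B_b\Big]d\mu .\end{aligned}$$
Both brackets are completely positive. In each integral the other factor is evaluated at a point of $(1-c,1)\subset(k,1)$, so it is EB. Every integrand is thus EA, and so is the left side. ∎

To apply the lemma, write $\Lambda\propto\mathcal N+y\,\mathrm{id}$, where
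$$\mathcal N(\tau)=\frac{w_2\sigma_x\tau\sigma_x+w_3\sigma_y\tau\sigma_y+w_4\sigma_z\tau\sigma_z}{1-w_1}.$$
By the separability condition for Bell mixtures, $\mathcal N+t\,\mathrm{id}$ is EB for $\kappa\le t\le1$.

(1) *Condition (2.3) is necessary.* For the pairs (2.2) we have $\kappa=0$, and $\mathcal N$ does not depend on $F$. Let the pairs of link 1 have parameters $y_j$, and set
$$\mathcal A(u)=\bigotimes_j\big(\mathcal N+u^{a_j}\,\mathrm{id}\big),\qquad a_j=\frac{\ln y_j}{\ln Y_1}.$$
The $a_j$ are positive and add up to $1$. Expanding the product therefore gives exponents in $[0,1]$ and completely positive coefficients. Each factor is EB for $0<u<1$, and $\mathcal A(Y_1)\propto\Lambda_1$. Define $\mathcal B$ in the same way for link 2. The lemma with $k=0$ shows that $\Lambda_1\otimes\Lambda_2$ is EA when (2.3) fails. This completes the proof of the exact criterion.

(2) *Links with $n_1$ and $n_2$ copies of an arbitrary Bell mixture can teleport entanglement only if*
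$$(y^{n_1}-1)(y^{n_2}-1)>1-\kappa^{\min\{n_1,n_2\}}.\tag{3.1}$$
For $\kappa=1$ there is nothing to prove. Otherwise take $\mathcal A(u)=(\mathcal N+u^{1/n_1}\mathrm{id})^{\otimes n_1}$, which is EB for $\kappa^{n_1}<u<1$. Define $\mathcal B$ likewise and apply the lemma with $Y_i=y^{n_i}$.

For $n_1=n_2$, condition (3.1) is (1.1). Hence $n^*\ge m$.

## 4. Sufficient condition for teleportation of entanglement

With $n$ equal pairs per link, condition (2.1) for the repetition code reads
$$\Big(\frac{q^2}{pr}\Big)^n+\Big(\frac{s^2}{pr}\Big)^n>2.\tag{4.1}$$
For $n=1$ this is the condition $\sum_iw_i^2>1/2$ of [3].

Weakly entangled Werner states fail (4.1) for every $n$, so we need a second protocol. In any dimension, write
$$\mathcal D_x(\tau)=(\operatorname{Tr}\tau)I+x\tau .$$
Let a whole link have dimension $M$ and fidelity $z/M$ with the maximally entangled state, where $1<z<M$. Twirling [18] preserves this fidelity and turns the channel into $\mathcal D_{\tilde x}$, with
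$$\tilde x=\frac{Mz-1}{M-z}\ge z.\tag{4.2}$$
The sender encodes a qubit in a fixed two-dimensional subspace, and the receiver projects onto that subspace. The resulting map has $(p,q,r,s)=(\tilde x+1,\tilde x,1,0)$. By (2.1), two such links can teleport entanglement if
$$(\tilde x_1-1)(\tilde x_2-1)>3.\tag{4.3}$$
For $n$ copies of a Bell mixture per link we have $M=2^n$ and $z=(2w_1)^n$, and (4.3) becomes $\tilde x>1+\sqrt3=2.732\ldots$

Put $\xi=\sqrt{1-\kappa^m}$, so that $y^m>1+\xi$.

(1) *For every Bell mixture, $n^*\le4m$.*

Suppose first that $\xi\le0.72$, so that $\kappa>0$. A random local rotation of each pair replaces $w_3$ and $w_4$ by their mean. The weights are then proportional to $(y,1-2\eta,\eta,\eta)$, where $\kappa=1-4\eta$. Thus
$$p\le y(1+\eta),\qquad q\ge y(1-\eta),\qquad r=1-\eta,\qquad s=1-3\eta .$$
Using $(1-4\eta)^\alpha\le1-4\alpha\eta$ for $\alpha=\frac12$ and $\alpha=\frac34$, we get
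$$\frac{q^2}{pr}\ge y\,\frac{1-\eta}{1+\eta}\ge y(1-2\eta)\ge y\kappa^{1/2},\qquad \frac{s^2}{pr}\ge\frac{(1-3\eta)^2}{y}\ge\frac{\kappa^{3/2}}{y}.$$
Let $K=\kappa^m=1-\xi^2$. The function $t^4+K^4t^{-4}$ is strictly increasing for $t\ge1$. So for $n=4m$ the left side of (4.1) is at least
$$\begin{aligned}K^2\big(y^{4m}+K^4y^{-4m}\big)&>(1-\xi^2)^2\big[(1+\xi)^4+(1-\xi)^4\big]\\&=2+2\xi^2\big(4-10\xi^2+4\xi^4+\xi^6\big).\end{aligned}$$
The last bracket decreases on $[0,0.72]$ and exceeds $0.03$ at $\xi=0.72$. Hence (4.1) holds.

Suppose next that $\xi>0.72$, so that $\ln y>(\ln1.72)/m$. We twirl $4m$ copies. We have $\ln(2w_1)=g(\ln y)$, where
$$g(t)=\ln\frac{2}{1+e^{-t}} .$$
This function is increasing and concave, with $g(0)=0$. Thus $\ln z>4m\,g((\ln1.72)/m)$, and this lower bound is nondecreasing in $m$.

- For $m=1$ it gives $z>(3.44/2.72)^4>2.55$. Then (4.2) with $M=16$ gives $\tilde x>2.9$.
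- For $m\ge2$, using $\sqrt{1.72}>1.311$, it gives $\tilde x\ge z>(2.622/2.311)^8>2.74$.

In both cases $\tilde x>1+\sqrt3$. This completes the proof of (1.2).

(2) *For every mixture of three Bell states, $n^*\le2m$. If $y\ge1+\kappa^m$, then $n^*\le m+1$.*

For $w_4=0$ we have $(p,q,r,s)\propto(y,y,1,\kappa)$, and (4.1) becomes
$$y^n>1+\sqrt{1-\kappa^{2n}}.$$
This holds for $n=2m$, because $y^{2m}>1+2\xi$ and $1-\kappa^{4m}\le4\xi^2$. If $y\ge1+K$, where $K=\kappa^m$, it also holds for $n=m+1$, because
$$y^{m+1}>(1+K)(2-K)\ge2 .$$

Now fix $\kappa<1$ and let $w_1\to1/2$. Since $m\ge\ln(1+\sqrt{1-\kappa})/\ln y$, the number $\kappa^m$ is eventually smaller than $y-1$. So $n^*$ diverges, but is determined to within one copy.

(3) *With $\epsilon=w_1-\frac12$ and $\delta=w_3+w_4$,*
$$n^*\asymp1+\min\Big\{\frac1\epsilon,\ \frac{\delta}{\epsilon^2}\Big\},\tag{4.4}$$
*where $\asymp$ means equality up to universal constant factors.*

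If $y>2$, then $m=1$ and both sides are bounded. Otherwise $\ln y\asymp\epsilon$ and $3\delta\le1-\kappa\le6\delta$. Hence $1-\kappa^n\asymp\min\{1,n\delta\}$, and $y^n-1\asymp n\epsilon$ as long as $y^n\le2$. Also, (1.1) certainly holds once $y^n>2$. Comparing the two sides of (1.1) gives (4.4) for $m$, and (1.2) gives it for $n^*$.

Every two-qubit state of full rank is equivalent to a Bell mixture under invertible local filters [19]. Such filters do not change $n^*$, so (1.2) and (4.4) cover all entangled states of full rank as well.

Violation of the 2-E inequality ceases to be necessary once a link holds two pairs. For $w=(\frac35,\frac15,\frac15,0)$ we have $\operatorname{Tr}\rho^2=\frac{11}{25}<\frac12$, so every tensor power of $\rho$ satisfies that inequality. Yet $y^2=\frac94>2$, and $n^*=2$.

## 5. Werner channel

(1) *Higher dimensions.* The $d$-dimensional analogue of the Werner channel is $\mathcal D_x$. It is realized by an isotropic pair, which is entangled for $x>1$. The map $\mathcal D_1$ is EB, being proportional to $\tau\mapsto\int P[\phi]\,\tau\,P[\phi]\,d\phi$. Let each link consist of any number of entangled isotropic pairs, and let $X_i$ be the product of the parameters $x$ in link $i$.

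*If $(X_1-1)(X_2-1)\le3$, the links cannot teleport entanglement in any dimension. Otherwise they can do so for all sufficiently large $d$.*

For one pair per link this inequality is the criterion of Lami and Huber [8]. To extend it, take $x,x'>1$ and $X=xx'$. Comparing the coefficients of the four tensor products of $\mathcal D_0$ and $\mathrm{id}$ shows that
$$\mathcal D_x\otimes\mathcal D_{x'}=\frac{x'(x^2-1)}{X^2-1}\,\mathcal D_X\otimes\mathcal D_1+\frac{x(x'^2-1)}{X^2-1}\,\mathcal D_1\otimes\mathcal D_X+\frac{(x-1)(x'-1)}{X+1}\,\mathcal D_X ,$$
where the last map acts on the joint system. By induction, $\Lambda_i$ is a mixture of maps that apply $\mathcal D_{X_i}$ to one group of particles and an EB map to the rest.

It is therefore enough to show that $\mathcal D_{X_1}\otimes\mathcal D_{X_2}$ is EA in all dimensions. Mixing in the EB map $\mathcal D_0$ lowers $X_1$, so we may assume $(X_1-1)(X_2-1)=3$. A pure state $\psi$ is then mapped to
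$$(I+2\psi)+X_1(\mathrm{id}\otimes\mathcal D_1)(\psi)+X_2(\mathcal D_1\otimes\mathrm{id})(\psi).$$
The last two terms are separable. Vidal and Tarrach [20] showed that $\psi+tI$ is separable when $t$ is at least the product of the two largest Schmidt amplitudes of $\psi$. That product is at most $1/2$, so the first term is separable too.

For the converse, twirl each link. Then
$$\tilde x_i\ge z_i=\prod_j\frac{dx_j+1}{d+x_j}\longrightarrow X_i\qquad(d\to\infty),$$
so (4.3) holds for large $d$.

(2) *Many receivers.* Return to qubits, and let each of $n\ge2$ receivers have one Werner pair ($w_2=w_3=w_4$) with visibility $\lambda=(4w_1-1)/3$. Let $\lambda_n$ be the largest $\lambda$ for which all outputs of $\Lambda^{\otimes n}$ are fully separable. Then
$$\frac{2}{3(2n-1)}\le\lambda_n-\frac13\le\frac23\Big[(1+\sqrt3)^{1/\lfloor n/2\rfloor}-1\Big].$$
In particular $\lambda_n-\frac13\asymp\frac1n$. For $n=3,4$ the numerical lower bounds of [11] are slightly better than this one, which holds for all $n$.

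The upper bound follows from (4.3), applied to two groups of $\lfloor n/2\rfloor$ receivers.

For the lower bound, write $\Lambda\propto\mathcal E-t\mathcal N$, with $\mathcal E=\mathcal N+\mathrm{id}$ and $t=1-1/y$. Both $\mathcal E$ and $\mathcal N$ are EB. Let $\mathcal E_V$ apply $\mathcal N$ to the qubits in a set $V$ and $\mathcal E$ to the others. Then
$$\begin{aligned}\Lambda^{\otimes n}&\propto\sum_V(-t)^{|V|}\mathcal E_V\\&=\sum_{|V|\text{ even}}t^{|V|}\Big[\Big(1-\frac{(n-|V|)\,t}{|V|+1}\Big)\mathcal E_V+\frac{t}{|V|+1}\sum_{j\notin V}\big(\mathcal E_V-\mathcal E_{V\cup\{j\}}\big)\Big].\end{aligned}$$
Each difference in the last sum is the identity on qubit $j$ and EB on every other qubit, so its outputs are fully separable. The same is true of the outputs of $\mathcal E_V$. All coefficients are nonnegative if $nt\le1$, that is, if $w_1\le n/(2n-1)$. This is the stated bound.

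## 6. Teleportation of all pure entanglement

*Whenever (2.1) or (4.3) holds, a single protocol teleports the entanglement of every entangled pure two-qubit state, with no knowledge of the state or of its Schmidt basis.*

Choose a dense sequence $L_1,L_2,\ldots$ in the unit ball of $2\times2$ matrices. Before encoding, $A_1$ performs a measurement with Kraus operators $2^{-j/2}L_j$ and one further operator for failure. She sends the outcome to $B_1$, who stores it. Each receiver also records whether his own projection succeeded.

An entangled pure input has the form $(C\otimes I)|\Phi^+\rangle$ with $C$ invertible. The sequence $L_j$ comes arbitrarily close to a nonzero multiple of $C^{-1}$, so some outcome brings the input as close to $\Phi^+$ as we wish. The output for $\Phi^+$ is entangled, and entangled states form an open set. Hence some branch of positive probability has an entangled output. That branch is selected by local projections on the receivers' records, so their total state, records included, is entangled.

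For the pairs (2.2), condition (2.3) is therefore also the exact condition for teleporting all pure two-qubit entanglement. For any Bell mixture, $4m$ copies per link are enough. Unlike the protocol of [3], this one lets the receivers keep classical records besides their qubits, and the surviving entanglement may be small.

## 7. Discussion

The criterion of [3, 5] decides whether one copy of a Bell mixture per link can teleport entanglement. We have determined how many copies are needed in general. For the mixtures (2.2) the answer is exact, and no collective protocol has a lower threshold than the repetition code. For all other Bell mixtures the answer is correct within a factor of four. Formula (4.4) also shows how the advantage of two-state mixtures found in [3] is lost: a bounded number of copies suffices precisely when the weight $\delta$ of the other two Bell states is $O(\epsilon^2)$.

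We have not found the exact value of $n^*$ for a general mixture. For qubit Werner pairs, (3.1) and (4.3) place $\epsilon n^*$ asymptotically between $\frac14\ln2\approx0.173$ and $\frac12\ln(1+\sqrt3)\approx0.503$ as $\epsilon\to0$. The sharp constant remains open.

## References

[1] C. H. Bennett, G. Brassard, C. Crépeau, R. Jozsa, A. Peres and W. K. Wootters, Phys. Rev. Lett. 70, 1895 (1993).

[2] J. Lee and M. S. Kim, Phys. Rev. Lett. 84, 4236 (2000).

[3] S. Ghosh, G. Kar, A. Roy, D. Sarkar and U. Sen, *Entanglement teleportation via Bell mixture*, arXiv preprint (July 2001).

[4] L. Moravčíková and M. Ziman, arXiv:1006.2502.

[5] S. N. Filippov, T. Rybár and M. Ziman, arXiv:1110.3757.

[6] S. N. Filippov, V. V. Frizen and D. V. Kolobova, arXiv:1708.08208.

[7] S. N. Filippov and M. Ziman, Phys. Rev. A 88, 032316 (2013).

[8] L. Lami and M. Huber, arXiv:1603.02158.

[9] C. H. Bennett, G. Brassard, S. Popescu, B. Schumacher, J. A. Smolin and W. K. Wootters, Phys. Rev. Lett. 76, 722 (1996).

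[10] C. Simon and J. Kempe, quant-ph/0109102; S. Bandyopadhyay and D. A. Lidar, quant-ph/0408174.

[11] S. N. Filippov, A. A. Melnikov and M. Ziman, arXiv:1310.4790.

[12] A. Müller-Hermes, D. Reeb and M. M. Wolf, arXiv:1502.05630.

[13] S. N. Filippov and K. Yu. Magadov, arXiv:1604.01716.

[14] M. Horodecki, P. W. Shor and M. B. Ruskai, Rev. Math. Phys. 15, 629 (2003).

[15] R. Horodecki and M. Horodecki, Phys. Rev. A 54, 1838 (1996).

[16] D. Deutsch, A. Ekert, R. Jozsa, C. Macchiavello, S. Popescu and A. Sanpera, Phys. Rev. Lett. 77, 2818 (1996).

[17] E. M. Stein, Trans. Amer. Math. Soc. 83, 482 (1956).

[18] M. Horodecki, P. Horodecki and R. Horodecki, Phys. Rev. A 60, 1888 (1999).

[19] F. Verstraete, J. Dehaene and B. De Moor, Phys. Rev. A 64, 010101(R) (2001).

[20] G. Vidal and R. Tarrach, Phys. Rev. A 59, 141 (1999).
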